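# Necessary conditions for local smoothing of curve averages: a proof by slabs and signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltran and Hickman showed that averages over a non-degenerate curve in $\mathbb R^n$ have $L^p$ local smoothing of order at most $\min\{\frac1n,\frac1n(\frac12+\frac2p),\frac2p\}$. We give a short, self-contained proof with no oscillatory integrals. We place small balls along the curve, cut each into slabs parallel to the osculating hyperplane, and give the slabs random signs. All three conditions come from this one configuration.

## 1. Introduction

Let $n\ge2$, let $I$ be a compact interval, and let $\gamma:I\to\mathbb R^n$ be a curve. Let $\chi$ be a bump function: continuous, nonnegative, not identically zero, and supported in the interior of $I$. (The appendix removes the sign assumption.) Put
$$A_tf(x)=\int_I f(x-t\gamma(s))\,\chi(s)\,ds,\qquad \|u\|_{L^p_\sigma}=\|(1-\Delta)^{\sigma/2}u\|_{L^p(\mathbb R^n)}.$$
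The local smoothing inequality is
$$\Big(\int_1^2\|A_tf\|_{L^p_\sigma}^p\,dt\Big)^{1/p}\le C\|f\|_p\qquad\text{for all }f\in C_c^\infty(\mathbb R^n),\tag{1}$$
with the usual modification for $p=\infty$.

**Theorem.** *Let $\gamma\in C^n(I;\mathbb R^n)$ have nowhere vanishing derivative, and let $2\le p\le\infty$. If (1) holds, then*
$$\sigma\le\sigma(p,n):=\min\Big\{\frac1n,\ \frac1n\Big(\frac12+\frac2p\Big),\ \frac2p\Big\}.$$

### Previous results

For smooth non-degenerate curves, meaning $\det(\gamma',\dots,\gamma^{(n)})\ne0$, this is the main theorem of Beltran and Hickman [BH, Theorem 1.1]. The first and third conditions are due to Ko, Lee and Oh [KLO, Proposition 3.9], and [BH] quotes them from there.

For the middle condition, [BH] modifies a fixed-time example of Beltran, Guo, Hickman and Seeger [BGHS]. That example builds on one of Wolff [W] and extends a result of Oberlin and Smith [OS] for the helix. Gan, Maldague and Oh [GMO] have since proved (1) for smooth non-degenerate curves and smooth $\chi$ whenever $2\le p<\infty$ and $\sigma<\sigma(p,n)$. The exponent is therefore sharp.

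The only earlier proof of the middle condition that I know is the one in [BH]. It has the following steps:

- a reduction to perturbations of the moment curve;
- a construction of the cone on which the multiplier of $A_t$ decays most slowly;
- stationary phase asymptotics and symbol bounds near that cone, derived from [BGGIST];
- integration by parts, to localise the input and the output.

Ghosh and Shuin [GS, §3] use the same asymptotics in their recent example for variation norms.

### What is new

The proof below needs none of these steps. Its test functions take only the values $0$ and $\pm1$, and they are analysed by Taylor's theorem and a volume count. It gives all three conditions and uses no result from the papers above. It also shows that non-degeneracy is unnecessary and that $C^n$ regularity suffices.

The underlying picture is that of [BGHS] and [BH]: about $\delta^{-1}$ pieces lie along the curve, and their averages overlap in one $\delta$-ball for a time $\delta$. Random signs, Knapp-type plates and tubes around the curve are standard devices; see, for example, [GS, §§2–3]. The simplification comes from building the picture out of indicator functions, so that positivity replaces stationary phase.

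**Notation.** Implicit constants may depend on $n,p,\sigma,\gamma,\chi$ and the constant in (1). Balls are open, and $|\cdot|$ applied to a set is Lebesgue measure. Let $P_ru(x)$ be the mean of $u$ over $B(x,r)$, and put
$$D_ru=u-P_ru.$$
Since $D_r$ is a convolution operator, it commutes with $A_t$.

## 2. A test for local smoothing

**Lemma.** *Suppose (1) holds with $0<\sigma<1$ and $2\le p\le\infty$. Let $\mathcal T$ be a finite family of disjoint bounded Borel sets in $\mathbb R^n$, with union $F$. Let $r,m>0$, and let $\Omega\subset\mathbb R^n\times[1,2]$ have finite positive measure. If*
$$\sum_{T\in\mathcal T}|A_tD_r\mathbf 1_T(x)|^2\ge m^2\qquad\text{for all }(x,t)\in\Omega,$$
*then*
$$m\,|\Omega|^{1/p}\lesssim r^\sigma|F|^{1/p}.\tag{2}$$

*Proof.* We first recall the standard bound
$$\|D_ru\|_p\lesssim r^\sigma\|u\|_{L^p_\sigma}.\tag{3}$$
The kernel of $(1-\Delta)^{-\sigma/2}$ is $G_\sigma=\Gamma(\sigma/2)^{-1}\int_0^\infty e^{-\tau}\tau^{\sigma/2-1}H_\tau\,d\tau$, where $H_\tau$ is the heat kernel. Since $\|H_\tau\|_1=1$ and $\|\nabla H_\tau\|_1\lesssim\tau^{-1/2}$,
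$$\|D_rG_\sigma\|_1\lesssim\int_0^\infty\tau^{\sigma/2-1}\min\{1,r\tau^{-1/2}\}\,d\tau\lesssim r^\sigma .$$
Young's inequality gives (3).

By Hölder's inequality, (3) and (1),
$$\Big(\frac1{|\Omega|}\int_\Omega|A_tD_rf|^2\,dx\,dt\Big)^{1/2}\lesssim|\Omega|^{-1/p}\,r^\sigma\|f\|_p .$$
This extends from $C_c^\infty$ to bounded Borel functions of compact support, because mollification converges in $L^2$ and does not increase the $L^p$ norm.

Take $f=\sum_{T\in\mathcal T}\pm\mathbf 1_T$, so that $\|f\|_p\le|F|^{1/p}$. Square the inequality and average over all choices of signs. The cross terms cancel, so the average of the left side is at least $m^2$. This proves (2). ∎

## 3. Proof of the theorem

Suppose (1) holds for some $\sigma>\sigma(p,n)$. We have $0\le\sigma(p,n)\le\frac12$, and the $L^p_\sigma$ norms increase with $\sigma$. So we may assume $0<\sigma<1$.

Since $\gamma'\neq0$, we can cover $I$ by finitely many intervals on each of which some coordinate of $\gamma'$ is bounded away from zero. On each of them, $|\gamma(s)-\gamma(s')|\gtrsim|s-s'|$. Hence, for every ball $B$ of radius $\rho$, every $x$, and $1\le t\le2$,
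$$|\{s\in I: x-t\gamma(s)\in B\}|\lesssim\rho.\tag{4}$$
Fix a compact interval $J$ of positive length on which $\chi>0$ and $|\gamma(s)-\gamma(s')|\gtrsim|s-s'|$.

### Step 1. Balls and slabs

Let $\delta>0$ be small. Choose a set $S\subset J$ of $\sim\delta^{-1}$ equally spaced points, with spacing a large constant times $\delta$, so that the balls
$$B_a=B(-\gamma(a),\delta),\qquad a\in S,$$
are disjoint. Their union $E$ has measure $|E|\sim\delta^{n-1}$.

For each $a\in S$, choose a unit vector $\nu_a$ orthogonal to $\gamma'(a),\dots,\gamma^{(n-1)}(a)$. Let $\mathcal T_a$ be the partition of $B_a$ into the nonempty slabs
$$\{y\in B_a:\ k\delta^n\le\nu_a\cdot y<(k+1)\delta^n\},\qquad k\in\mathbb Z.$$

Finally, put
$$Q_a=\{(x,t):\ 1\le t\le2,\ |x-(t-1)\gamma(a)|<\delta/2\},\qquad Q=\bigcap_{a\in S}Q_a.$$
Then $|Q_a|\sim\delta^n$. For a small constant $c>0$, the set $Q$ contains $B(0,\delta/4)\times[1,1+c\delta]$. Thus $|Q|\gtrsim\delta^{n+1}$.

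### Step 2. An arc of length about $\delta$ lies in two slabs

Let $(x,t)\in Q_a$ and $|s-a|\le c\delta$. Then $\chi(s)\gtrsim1$. If $c$ is small enough, we also have
$$|x-t\gamma(s)+\gamma(a)|\le|x-(t-1)\gamma(a)|+t|\gamma(s)-\gamma(a)|<\delta,$$
and, by Taylor's theorem and the choice of $\nu_a$,
$$|t\,\nu_a\cdot(\gamma(s)-\gamma(a))|\le2\|\gamma^{(n)}\|_\infty(c\delta)^n<\delta^n/2 .$$
So the arc $\{x-t\gamma(s):|s-a|\le c\delta\}$ lies in $B_a$ and meets at most two of its slabs. One of these accounts for at least half of the parameter interval. Since $\chi\ge0$, it follows that
$$A_t\mathbf 1_{B_a}(x)\ \ge\ \max_{T\in\mathcal T_a}A_t\mathbf 1_T(x)\ \gtrsim\ \delta\qquad\text{on }Q_a.\tag{5}$$
Summing over $a\in S$ gives
$$A_t\mathbf 1_E(x)\gtrsim1\qquad\text{on }Q.\tag{6}$$

### Step 3. Thin sets have small means

Let $K\ge1$, and let $\delta$ be so small that $K\delta^n\le\delta$. The implicit constants in this step do not depend on $K$.

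A slab $T\in\mathcal T_a$ fills a fraction $O(1/K)$ of any ball of radius $K\delta^n$. So $P_{K\delta^n}\mathbf 1_T$ is $O(1/K)$, and it vanishes outside $B(-\gamma(a),2\delta)$. By (4),
$$|A_tP_{K\delta^n}\mathbf 1_T|\lesssim\delta/K.$$

A ball of radius $K\delta$ meets $O(K)$ of the balls $B_a$, since $|\gamma(a)-\gamma(a')|\gtrsim|a-a'|$. So $E$ fills a fraction $O(K^{1-n})$ of it, and
$$|A_tP_{K\delta}\mathbf 1_E|\lesssim1/K.$$

Fix $K$ large, independently of $\delta$, and subtract these bounds from (5) and (6). We obtain
$$\max_{T\in\mathcal T_a}A_tD_{K\delta^n}\mathbf 1_T(x)\gtrsim\delta\quad\text{on }Q_a,\qquad\qquad A_tD_{K\delta}\mathbf 1_E(x)\gtrsim1\quad\text{on }Q.\tag{7}$$

### Step 4. Three applications of the lemma

In each case (7) supplies the hypothesis of the lemma, and we let $\delta\to0$ in (2).

**The slabs of one ball.** Take $\mathcal T=\mathcal T_a$, $\Omega=Q_a$, $r=K\delta^n$ and $m\sim\delta$. Then
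$$\delta\cdot\delta^{n/p}\lesssim\delta^{n\sigma}\,\delta^{n/p},\qquad\text{so}\qquad\sigma\le\frac1n.$$

**The slabs of all the balls.** Take $\mathcal T=\bigcup_{a\in S}\mathcal T_a$, $\Omega=Q$ and $r=K\delta^n$. Each of the $\sim\delta^{-1}$ balls contributes $\gtrsim\delta^2$ to the sum of squares, so we may take $m\sim\delta^{1/2}$. Then
$$\delta^{1/2}\,\delta^{(n+1)/p}\lesssim\delta^{n\sigma}\,\delta^{(n-1)/p},\qquad\text{so}\qquad\sigma\le\frac1n\Big(\frac12+\frac2p\Big).$$

**The union of the balls, uncut.** Take $\mathcal T=\{E\}$, $\Omega=Q$, $r=K\delta$ and $m\sim1$. Then
$$\delta^{(n+1)/p}\lesssim\delta^{\sigma}\,\delta^{(n-1)/p},\qquad\text{so}\qquad\sigma\le\frac2p.$$

Together these contradict $\sigma>\sigma(p,n)$. ∎

**Remark.** Fix $t=1$ and replace $Q$ by the ball $B(0,\delta/2)$, which has measure $\sim\delta^n$. The same proof then shows that boundedness of $A_1:L^p\to L^p_\alpha$ forces $\alpha\le\min\{\frac1n(\frac12+\frac1p),\frac1p\}$. This is the fixed-time condition of [OS] and [BGHS].

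## Appendix. Weights that change sign

This appendix is not needed when $\chi\ge0$. Let $\chi$ be continuous, complex-valued and supported in the interior of $I$. Let $\mu$ be the push-forward of $\chi\,ds$ under $\gamma$. We show that the theorem holds whenever $\mu\neq0$, that is, whenever $A_t$ is not the zero operator.

By conjugation, (1) passes to the real and imaginary parts of $\chi$. So we may assume $\chi$ is real.

The sign of $\chi$ mattered only for (5). That estimate concerns $A_t\mathbf 1_F(x)=\mu((x-F)/t)$ with $F\subset B_a$ and $(x,t)\in Q_a$, and in this situation $(x-F)/t\subset B(\gamma(a),2\delta)$. It therefore suffices to find a point near which $\mu$ or $-\mu$ is a positive continuous density on a single arc of $\gamma$. We then choose $J$ inside the parameter interval of that arc. If $\gamma$ is injective, any point $\gamma(s)$ with $\chi(s)\ne0$ will do.

In general, put $b=\chi/|\gamma'|$. With respect to length measure on $\gamma(I)$, the measure $\mu$ has density
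$$w(y)=\sum_{s:\,\gamma(s)=y}b(s),$$
a finite sum. Among the points where $w\ne0$, choose $y_0$ with the fewest preimages. Changing sign if necessary, assume $w(y_0)>0$.

Near $y_0$ the curve consists of injective branches, one for each preimage of $y_0$. By minimality, every nearby point with $w\neq0$ lies on all the branches. Discard any branch coming from an endpoint of $I$, since $\chi$ vanishes near the endpoints.

Choose a linear functional $\ell$ that is nonzero on the tangent at $y_0$ of each remaining branch. For $u$ near $\ell(y_0)$, the $j$th branch meets the hyperplane $\{\ell=u\}$ in exactly one point $\gamma(s_j(u))$, and $s_j$ is continuous. The sum of $w$ over the set of these points is $\sum_jb(s_j(u))$, which is continuous in $u$ and close to $w(y_0)$. So $w\ne0$ at one of the points. That point lies on every branch, so the points all coincide.

Thus the branches coincide near $y_0$, and $w$ is positive and continuous on their common arc, as required. ∎
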